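# The Interval Structure of Paths in Cocomparability and AT-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several path problems on cocomparability graphs are solved by algorithms that were designed for interval graphs. Mertzios and Corneil [15] asked whether an underlying interval structure accounts for this, and whether such algorithms extend to asteroidal triple-free (AT-free) graphs. In this paper we exhibit such a structure, on the whole class of AT-free graphs. We prove that every AT-free graph $G$ has an interval supergraph $I$ on the same vertices such that, for every $k$ and every vertex set $X$, the set $X$ can be covered by $k$ disjoint paths in $I$ if and only if this is possible in $G$. In particular, the maximal paths of $G$ and of $I$ have the same vertex sets. The proof rests on a min-max formula for the number of disjoint paths needed to cover an arbitrary vertex set of an AT-free graph. We also give a polynomial reduction from AT-free graphs to interval graphs for optimizing an arbitrary objective over the sets that $k$ disjoint paths can cover.

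**Keywords:** AT-free graphs, cocomparability graphs, interval graphs, longest path problem, path cover, minimal separator.

## 1 Introduction

The Hamiltonian path, minimum path cover and longest path problems all ask about one object, namely the family of vertex sets that can be covered by a given number of disjoint paths. All three are NP-hard in general. On interval graphs they are polynomial [1, 11]. They remain polynomial on the larger class of cocomparability graphs [7, 12, 15], where the size of a minimum path cover is also given by a min-max formula [8].

The algorithms for the two classes are strikingly similar. After a Lexicographic Depth First Search (LDFS), interval graph algorithms solve the minimum path cover problem [4], the longest path problem [15] and the maximum matching problem [16] on cocomparability graphs. Mertzios and Corneil [15] asked whether this reflects an underlying "interval structure" of cocomparability graphs. They also asked whether the path algorithms extend to the still larger class of AT-free graphs, for which they listed the complexity of all Hamiltonicity problems as open.

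Two structural links with interval graphs are known. Dusart, Habib and Corneil [10] studied the maximal interval subgraphs of a cocomparability graph. Möhring [17] proved that every minimal triangulation of an AT-free graph is an interval graph. However, a minimal triangulation may have much longer paths than the original graph. A longest path of $K_{2,m}$, $m\ge 4$, has five vertices, and turning the large side into a clique creates a Hamiltonian path. Turning the small side into a clique creates no longer path.

Our main result (Theorem 2) is that a right choice always exists, and that a single choice serves all of these problems at once. Every AT-free graph $G=(V,E)$ has an interval supergraph on $V$ in which *every* set $X\subseteq V$ needs exactly as many disjoint paths to be covered as it does in $G$. This is in the spirit of Ryjáček's closure [18], which reduces Hamiltonicity of claw-free graphs to that of line graphs. To our knowledge the result is new even for cocomparability graphs.

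The proof has two parts. First we show that the number of disjoint paths needed to cover $X$ is the maximum, over all vertex sets $S$, of the number of components of $G-S$ that meet $X$, minus $|S|$ (Theorem 1). For $X=V$ this is essentially Jung's scattering number [13], and Theorem 1 extends the formula of Deogun, Kratsch and Steiner [8] both to AT-free graphs and to arbitrary $X$. On interval graphs, covering an arbitrary set was studied by Ćustić and Lendl [6]. Second, we show that the optimal sets $S$ for different $X$ can be chosen so that one triangulation respects all of them.

The same tools give a polynomial algorithm that optimizes any objective over the sets covered by $k$ disjoint paths of an AT-free graph, using a subroutine for interval graphs (Theorem 3). Our arguments work with minimal separators and do not use LDFS.

**Organization of the paper.** Section 2 contains the notation and basic facts on minimal separators. In Section 3 we prove the min-max formula, and in Section 4 we construct the interval supergraph. The algorithm is given in Section 5. Section 6 lists some open questions.

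## 2 Preliminaries and notation

All graphs are finite and simple. Let $G=(V,E)$ and $A\subseteq V$. We write $N(A)$ for the set of vertices outside $A$ that have a neighbor in $A$, and $N[A]=A\cup N(A)$. Components are identified with their vertex sets, and $c(G)$ is their number. A set is *connected* if it induces a connected subgraph.

A family of vertex-disjoint paths *covers* $X\subseteq V$ if every vertex of $X$ lies on one of them. The paths may use vertices outside $X$, and a single vertex counts as a path. Let $\pi_G(X)$ be the least number of paths in such a family. Let $c_G(S,X)$ be the number of components of $G-S$ that meet $X$, and put
$$s_G(X)=\max_{S\subseteq V}\ \bigl(c_G(S,X)-|S|\bigr).$$
A set $S$ attaining this maximum is *optimal for $X$*.

**Observation 1.** If $k$ disjoint paths cover $X$, and $e$ of their edges have both ends in $S$, then deleting $S$ leaves at most $k+|S|-e$ subpaths. Hence $s_G(X)\le\pi_G(X)$. Moreover, if $c_G(S,X)=|S|+1$, then no path covering $X$ has an edge with both ends in $S$.

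### 2.1 AT-free graphs

A path *misses* a vertex $v$ if it contains no vertex of $N[v]$. An *asteroidal triple* consists of three vertices, each two of which are joined by a path that misses the third. A graph without such a triple is *AT-free*. Every cocomparability graph is AT-free.

Following [5], two vertices $p,q$ are *unrelated* with respect to $x$ if some $x$–$p$ path misses $q$ and some $x$–$q$ path misses $p$. The vertex $x$ is *admissible* if there is no such pair. We call $(G,x)$ a *rooted AT-free graph* if $G$ is AT-free and $x$ is admissible. Both properties pass to induced subgraphs containing $x$. An admissible vertex belongs to no asteroidal triple. Adding a universal vertex $x$ to an AT-free graph gives a rooted AT-free graph with root $x$.

### 2.2 Minimal separators

A component $A$ of $G-K$ is *full* if $N(A)=K$. The set $K$ is a *minimal separator* if $G-K$ has at least two full components. An inclusion-minimal set separating two given nonadjacent vertices is a minimal separator. To *saturate* a set $K$ is to add all missing edges inside it. The resulting graph is denoted by $G_K$.

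**Lemma 1 ([9, 14]).** A graph is chordal if and only if all its minimal separators are cliques. A graph is an interval graph if and only if it is chordal and AT-free.

Part (a) of the next lemma is the fact behind Möhring's theorem [17]. We need two variants of it.

**Lemma 2.** Let $G$ be AT-free.

(a) If $K$ is a minimal separator of $G$, then $G_K$ is AT-free.

(b) If $x$ is admissible and $K$ is a minimal separator of $G-x$, then $(G_K,x)$ is a rooted AT-free graph.

(c) If $D$ is a connected set and $K=N(D)$, then $G_K-D$ is AT-free.

**Proof.** Let $P$ be a path of the new graph that misses a vertex $v$, where $v\neq x$ in case (b). We claim that the ends of $P$ are joined by a path that misses $v$ in $G$. If $v\in K$, then $P$ avoids $K$ and uses no new edge. Let $v\notin K$. In cases (a) and (b), let $D$ be a full component of the separator $K$ that does not contain $v$. In all three cases $D$ is disjoint from $N[v]$, so each new edge of $P$ can be replaced by a path through $D$. This proves the claim, and with it (a) and (c).

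In case (b), the claim shows that $x$ remains admissible and that no asteroidal triple avoids $x$. As $x$ is admissible, none contains $x$ either. ∎

**Lemma 3.** If $Q$ is a clique and $K$ is a minimal separator of a graph $G$, then $K$ meets at most one component of $G-Q$.

**Proof.** Suppose that $y,z\in K$ lie in different components of $G-Q$. Join them by two paths whose inner vertices lie in two different full components of $G-K$. Each path has an inner vertex in $Q$. These two vertices are distinct and nonadjacent, a contradiction. ∎

## 3 Covering by paths in AT-free graphs

In this section we prove that $\pi_G=s_G$ for every AT-free graph $G$. We grow a path one vertex at a time, keeping its current end admissible in the remaining graph. Whenever a set $S$ leaves no slack, Observation 1 lets us add edges inside $S$ that the path can never use. Thus only clique separators can obstruct the choice of the next vertex. The following lemma deals with these.

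**Lemma 4.** Let $(G,x)$ be a rooted AT-free graph with $N(x)\ne\emptyset$, and let $H=G-x$. There is a vertex $u\in N(x)$ such that

(i) $u$ is admissible in $H$, and

(ii) every minimal separator of $H$ that is a clique and contains $u$ contains all of $N(x)$.

**Proof.** We use induction on the number of vertices. If all vertices of $N(x)$ are universal in $H$, then any of them will do, since a universal vertex is admissible and lies in every minimal separator. Assume that this is not the case.

*Step 1. There is a vertex $t$ of $H$ such that $N(x)\not\subseteq N[t]$ and*
$$\text{no } x\text{–}t \text{ path of } G \text{ misses any vertex.}\tag{1}$$

Suppose first that every vertex outside $N[x]$ is adjacent to all of $N(x)$. Then $N(x)$ contains two nonadjacent vertices. Let $t$ be one of them. Since $N[x]\cup N[t]=V(G)$, property (1) holds.

Otherwise we argue as for the dominating pairs of [5]. For $v\notin N[x]$, let $L(v)$ be the component of $G-N[v]$ that contains $x$. Choose $t\notin N[x]$ with $|L(t)|$ maximum. Then $|L(t)|\ge2$, so $N(x)\not\subseteq N[t]$. Suppose that an $x$–$t$ path misses $p$. Then $p\notin N[x]\cup N[t]$ and $t\in L(p)$. Since $x$ is admissible, $p\notin L(t)$. Hence $p$ has no neighbor in $L(t)$, and so $L(t)\cup\{t\}\subseteq L(p)$. This contradicts the choice of $t$.

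*Step 2. The choice of $u$.* Let $C\subseteq V(H)$ be an inclusion-maximal connected set such that $t\in C$ and the set $T=V(H)\setminus N_H[C]$ contains a neighbor of $x$. Such a set exists, since $\{t\}$ has both properties. Put $B=N_H(C)$. By the maximality of $C$, every vertex of $B$ is adjacent to every vertex of $T\cap N(x)$.

Apply the induction hypothesis to $(G[T\cup\{x\}],x)$, and let $u\in T\cap N(x)$ be the vertex obtained. We claim that
$$\text{every } p\in T\setminus N[u] \text{ is adjacent to all of } B.\tag{2}$$
This was shown above for $p\in N(x)$. If $p\notin N(x)$ and $p$ is not adjacent to some $b\in B$, then the path that starts with $x,u,b$ and continues through $C$ to $t$ misses $p$. This contradicts (1).

*Step 3. Proof of (i).* Suppose that $p,q$ are unrelated with respect to $u$ in $H$. Since $B\subseteq N(u)$, both lie in $C\cup T$. If both lie in $C$, a path inside $C$ joins them and misses $u$, so $u,p,q$ is an asteroidal triple. Hence we may assume that $p\in T$. By (2), a $u$–$q$ path of $H$ that misses $p$ avoids $B$, and therefore stays in $T$. Thus $q\in T$. For the same reason, a $u$–$p$ path that misses $q$ stays in $T$. This contradicts the admissibility of $u$ in $H[T]$.

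*Step 4. Proof of (ii).* Let $K$ be a minimal separator of $H$ that is a clique and contains $u$. Suppose that there is a vertex $w\in N(x)\setminus K$. Since $K\subseteq N[u]$, the set $C$ avoids $K$, and so it lies in a component $C'$ of $H-K$. Let $A\neq C'$ be a full component of $H-K$. We show that $w\in C'$ and that $x$ has no neighbor in $A$.

*Case 1: $C'\ne C$.* By the maximality of $C$, the vertex $x$ has no neighbor outside $N_H[C']\subseteq C'\cup K$. Both assertions follow.

*Case 2: $C'=C$.* Then $B\subseteq K$. The component $C$ is not full, because $u$ has no neighbor in it. So all full components of $H-K$ lie in $T$. Therefore $K\cap T$ is a minimal separator of $H[T]$, and it is a clique containing $u$. By the choice of $u$ we get $N(x)\cap T\subseteq K$. Again both assertions follow.

Now the path that starts with $x,w$ and continues through $C'$ to $t$ misses every vertex of $A$. This contradicts (1). ∎

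**Lemma 5.** Let $(G,x)$ be a rooted AT-free graph. Suppose that $c(G-S)\le|S|+1$ for every set $S$, and that $c(G-S)\le|S|$ whenever $x\in S$. Then $G$ has a Hamiltonian path that starts at $x$.

**Proof.** We use induction on the number of vertices and, for a fixed number of vertices, on the number of non-edges. Assume that $H=G-x$ is not empty. The hypothesis for $S\cup\{x\}$ gives
$$c(H-S)\le|S|+1\quad\text{for all } S\subseteq V(H).\tag{3}$$
Call $S$ *tight* if equality holds. No tight set $S$ contains $N(x)$, since otherwise $c(G-S)=|S|+2$. The empty set is tight, so $N(x)\neq\emptyset$.

Every vertex $v$ of a tight set $S$ has neighbors in two different components of $H-S$, since otherwise $S\setminus\{v\}$ violates (3). A minimal subset of $S$ separating two such neighbors contains $v$. Hence $v$ lies in a minimal separator of $H$ that is contained in $S$.

*Case 1: some tight set $S$ contains a minimal separator $K$ of $H$ that is not a clique.* By Lemma 2(b), $(G_K,x)$ is a rooted AT-free graph. It satisfies the hypothesis, so by induction it has a Hamiltonian path $P$ starting at $x$. The path $P-x$ is Hamiltonian in $H_K$, and $H_K-S=H-S$ has $|S|+1$ components. By Observation 1, $P$ has no edge inside $S$. Thus $P$ is a path of $G$.

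*Case 2: every minimal separator of $H$ contained in a tight set is a clique.* Let $u$ be the vertex given by Lemma 4. If $u$ belonged to a tight set $S$, it would lie in a clique minimal separator $K\subseteq S$. Lemma 4(ii) would then give $N(x)\subseteq S$, which is impossible. So $u$ lies in no tight set. Together with (3) and Lemma 4(i), this shows that $(H,u)$ satisfies the hypothesis. By induction $H$ has a Hamiltonian path starting at $u$, and we put $x$ in front of it. ∎

We can now prove the main result of this section.

**Theorem 1.** Let $G=(V,E)$ be an AT-free graph. Then $\pi_G(X)=s_G(X)$ for every $X\subseteq V$.

**Proof.** By Observation 1 it suffices to show that $\pi_G(X)\le s_G(X)$. Assume that $X\neq\emptyset$, so that $k=s_G(X)\ge1$. Add $k-1$ universal vertices to $G$, without putting them in $X$. In the new graph $s(X)=1$, because deleting a set that omits one of the new vertices leaves a connected graph. A path covering $X$ in the new graph yields at most $k$ paths covering $X$ in $G$. Hence we may assume that $s_G(X)=1$. We find a path covering $X$ by induction on $|V|$ and, for fixed $|V|$, on $|V\setminus X|$.

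If $X=V$, add a universal root $x$, apply Lemma 5, and delete $x$ from the path. Otherwise let $v\notin X$. If $s_G(X\cup\{v\})=1$, we are done by induction. If not, there is a set $S$ with $c_G(S,X\cup\{v\})\ge|S|+2$. Then $c_G(S,X)=|S|+1$, and $v$ lies in a component $D$ of $G-S$ that is disjoint from $X$.

Let $G'=G_{N(D)}-D$. This graph is AT-free by Lemma 2(c). For any $S'\subseteq V\setminus D$, two vertices outside $D$ that are connected in $G-S'$ are also connected in $G'-S'$. Thus $s_{G'}(X)=1$, and by induction some path $P$ of $G'$ covers $X$. All new edges lie inside $S$, so $c_{G'}(S,X)=|S|+1$. By Observation 1, $P$ uses no new edge. Hence $P$ is a path of $G$. ∎

## 4 The interval structure of AT-free graphs

By Theorem 1, it remains to triangulate $G$ without changing the function $s_G$. We first describe the sets that determine this function. The terminology is borrowed from matching theory.

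**Definition 1.** A set $S\subseteq V$ is a *barrier* if every nonempty $S'\subseteq S$ has neighbors in at least $|S'|+1$ components of $G-S$. It is a *strong barrier* if the same holds with $|S'|+2$.

**Lemma 6.** Every set that is optimal for $X$ is a barrier. Every inclusion-minimal such set is a strong barrier.

**Proof.** Let $S$ be optimal and $\emptyset\ne S'\subseteq S$. Let $m$ be the number of components of $G-S$ that meet $X$ and contain a neighbor of $S'$. Then
$$c_G(S\setminus S',X)\ge c_G(S,X)-\max\{m-1,0\}.$$
The optimality of $S$ gives $\max\{m-1,0\}\ge|S'|$, that is, $m\ge|S'|+1$. If $S\setminus S'$ is not optimal, the inequality is strict. ∎

To compare two barriers we use an auxiliary graph. Two vertex sets *touch* if they intersect or are joined by an edge.

**Definition 2.** For $S,U\subseteq V$, the bipartite graph $\Gamma(S,U)$ has an *$S$-node* for each component of $G-S$ and a *$U$-node* for each component of $G-U$. Two nodes are adjacent if the components touch.

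**Lemma 7.** Let $G$ be AT-free, let $S$ be a barrier, and let $U$ be a strong barrier. Then $\Gamma=\Gamma(S,U)$ is an AT-free forest.

**Proof.** If a path of $\Gamma$ misses a node $Z$, then the union of its nodes is a connected set of $G$ disjoint from $N[Z]$. So, by choosing one vertex in each of its three nodes, an asteroidal triple of $\Gamma$ would give one of $G$. Hence $\Gamma$ is AT-free.

Suppose that $\Gamma$ has a cycle, and let $\mathcal B$ be the 2-connected block containing it. Call a node of $\mathcal B$ *outer* if it has a neighbor outside $\mathcal B$.

There are at most two outer nodes. Indeed, suppose that $Z_1,Z_2,Z_3$ are outer, with neighbors $Z_1',Z_2',Z_3'$ outside $\mathcal B$. Since $\mathcal B$ is a block, the nodes $Z_i'$ are distinct and pairwise nonadjacent, and $Z_i$ is the only neighbor of $Z_i'$ in $\mathcal B$. Each graph $\mathcal B-Z_i$ is connected. So $Z_1',Z_2',Z_3'$ is an asteroidal triple, a contradiction.

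Let $\mathcal B$ have $\alpha$ $S$-nodes, $\alpha'$ of them outer, and $\beta$ $U$-nodes, $\beta'$ of them outer. Then $\alpha,\beta\ge2$ and $\alpha'+\beta'\le2$.

A connected set disjoint from $S$ touches only one component of $G-S$. Every $U$-node of $\mathcal B$ touches at least two, so it contains a vertex of $S$. Choose one such vertex from each $U$-node of $\mathcal B$ that is not outer. This gives a set $S'\subseteq S$ of size $\beta-\beta'$. Every component of $G-S$ containing a neighbor of $S'$ is a node of $\mathcal B$. Since $S$ is a barrier,
$$\alpha\ge\beta-\beta'+1 .$$
This also holds when $S'=\emptyset$, because $\alpha\ge2$. The same argument for the strong barrier $U$ gives
$$\beta\ge\alpha-\alpha'+2 .$$
Adding the two inequalities yields $\alpha'+\beta'\ge3$, a contradiction. ∎

**Definition 3.** Let $A$ be a component of $G-S$, and let $F$ be a component of $G-N[A]$. The set $N(F)$ is called a *border* of $S$.

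Note that $N(F)\subseteq N(A)\subseteq S$. A border is a minimal separator, since both $F$ and the component of $G-N(F)$ that contains $A$ are full. Any two components of $G-S$ are separated by a border of $S$.

**Definition 4.** A minimal separator $K$ is *safe* if, for every strong barrier $U$, it meets at most one component of $G-U$.

**Lemma 8.** Let $K$ be a safe minimal separator of an AT-free graph $G$. Then $G_K$ is AT-free, and $\pi_{G_K}(X)=\pi_G(X)$ for every $X\subseteq V$.

**Proof.** The first assertion is Lemma 2(a). By Lemma 6, some strong barrier $U$ is optimal for $X$ in $G$. Since $K$ is safe, $G_K-U$ and $G-U$ have the same components. By Observation 1 and Theorem 1,
$$\pi_{G_K}(X)\ge c_G(U,X)-|U|=s_G(X)=\pi_G(X).$$
The reverse inequality is clear. ∎

The next two lemmas supply safe separators.

**Lemma 9.** In an AT-free graph, every border of a barrier is safe.

**Proof.** Let $S$ be a barrier and let $K=N(F)$ be a border of $S$, with $A$ and $F$ as in Definition 3. Let $U$ be a strong barrier. Suppose that $y_1,y_2\in K$ lie in different components $B_1,B_2$ of $G-U$. By Lemma 7, $\Gamma=\Gamma(S,U)$ is an AT-free forest.

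Both $B_1$ and $B_2$ touch $A$. Since $S$ is a barrier, $y_i$ has a neighbor $a_i$ in a component $A_i\ne A$ of $G-S$, for $i=1,2$. Since $\Gamma$ has no cycle, $A_1$ does not touch $B_2$, and $A_2$ does not touch $B_1$. In particular $A_1\ne A_2$ and $a_1y_2,a_2y_1\notin E$.

There is a $y_1$–$y_2$ path with all inner vertices in $A$, and it must contain a vertex $w\in U\cap A$. Since $U$ is a strong barrier, $w$ has a neighbor in a third component $B_3$ of $G-U$. So $B_3$ touches $A$.

Suppose that $B_3$ contains a vertex of $S$. Then it touches a component $A_3\ne A$ of $G-S$, as $S$ is a barrier. In the forest $\Gamma$, the three paths $(A,B_i,A_i)$ meet only in $A$. Hence $A_1,A_2,A_3$ is an asteroidal triple of $\Gamma$, which is impossible.

Therefore $B_3\subseteq A$. Let $a\in B_3$. This vertex is adjacent to neither $y_1$ nor $y_2$. A path from $a_1$ to $a$ through $y_1$ and $A$ misses $a_2$. A path from $a_2$ to $a$ through $y_2$ and $A$ misses $a_1$. Finally, the connected set $F\cup\{a_1,y_1,y_2,a_2\}$ is disjoint from $N[a]$. Thus $a,a_1,a_2$ is an asteroidal triple of $G$, a contradiction. ∎

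**Lemma 10.** Let $S$ be a vertex set of $G$ all of whose borders are cliques. Let $G'$ arise from $G$ by repeatedly saturating a minimal separator of the current graph. Then $G'-S$ and $G-S$ have the same components.

**Proof.** Let $Q$ be a border of $S$ in $G$. It remains a clique throughout. By Lemma 3, no step adds an edge between different components of $G-Q$. Any two components of $G-S$ are separated by such a set $Q$, so no edge is ever added between them. ∎

We now arrive at the main theorem of the paper.

**Theorem 2.** Every AT-free graph $G=(V,E)$ has an interval supergraph $I$ on the vertex set $V$ such that
$$\pi_I(X)=\pi_G(X)\qquad\text{for every } X\subseteq V.$$

**Proof.** We use induction on the number of non-edges. If all minimal separators of $G$ are cliques, then $G$ is an interval graph by Lemma 1.

Otherwise, we claim that $G$ has a safe minimal separator $K$ that is not a clique. If some strong barrier has a border that is not a clique, this border is safe by Lemma 9. If all borders of all strong barriers are cliques, then every minimal separator is safe by Lemma 10. This proves the claim.

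By Lemma 8, $G_K$ is AT-free and $\pi_{G_K}=\pi_G$. The induction hypothesis for $G_K$ completes the proof. ∎

**Corollary 1.** Let $G$ and $I$ be as in Theorem 2. For every $k\ge1$, the inclusion-maximal vertex sets of unions of at most $k$ disjoint paths are the same in $G$ and in $I$. Hence, for every assignment of positive weights to the vertices, the heaviest such unions have the same vertex sets in both graphs.

**Proof.** In either graph these are the inclusion-maximal sets $X$ with $\pi(X)\le k$. ∎

**Remark 1.** By Corollary 1, theorems on the vertex sets of optimal paths pass directly from interval graphs to AT-free graphs. An example is the theorem of [2] that all longest paths of a connected interval graph have a common vertex.

**Remark 2.** A single asteroidal triple can destroy both theorems. Let $G$ be a triangle with a pendant vertex at each corner. Then $s_G(V)=1$ and $\pi_G(V)=2$. Every interval supergraph $I$ of $G$ has $s_I(V)=1$, and thus has a Hamiltonian path by Theorem 1.

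## 5 Path problems on AT-free graphs

The proof of Theorem 2 examines all strong barriers, so it does not directly give an efficient algorithm. For optimization, however, it is enough to find a barrier only when a proposed solution fails. We do this with the subtour relaxation of the travelling salesman problem. Its relation to inequalities of toughness type goes back to Chvátal [3].

**Lemma 11.** Given an AT-free graph $G=(V,E)$ and $X\subseteq V$, one can compute in polynomial time the number $\pi_G(X)$, a set that is optimal for $X$, and $\pi_G(X)$ disjoint paths that cover $X$.

**Proof.** Add a universal vertex $r$, and give each edge $e$ a variable $z_e\ge0$. Write $z(W)$ for the sum of the variables of the edges with exactly one end in $W$. Minimize $\frac12 z(\{r\})$ subject to
$$z(\{v\})\le2\quad(v\in V),\qquad z(W)\ge2\quad(W\subseteq V,\ W\cap X\ne\emptyset).$$
The second family of constraints says that a flow of value 2 can be sent from $r$ to any given vertex of $X$. So the program has a formulation of polynomial size.

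Given $k$ disjoint paths that cover $X$, join both ends of each to $r$, taking the edge twice for a path with one vertex. This is a feasible solution of value $k$. Conversely, let $z$ be feasible and let $S\subseteq V$. Every edge leaving a component of $G-S$ ends in $S\cup\{r\}$. Hence $2c_G(S,X)\le 2|S|+z(\{r\})$. So the optimum lies between $s_G(X)$ and $\pi_G(X)$, and by Theorem 1 it equals both.

A vertex $v$ lies in an optimal set if and only if $s_{G-v}(X\setminus\{v\})=s_G(X)+1$. Thus an optimal set is found by repeatedly deleting such a vertex until none is left.

To find the paths, we follow the proofs of Theorem 1 and Lemma 5. Each step in the proof of Theorem 1 needs only a value of $s$ and an optimal set. In Lemma 5, we first compute the vertex $u$ of Lemma 4, whose proof is constructive and takes polynomial time. The vertex $u$ lies in a tight set if and only if $s_{H-u}(V(H)\setminus\{u\})=2$. If it lies in none, we continue with $(H,u)$ as in Case 2. Otherwise, an optimal set in $H-u$ together with $u$ is a tight set $S$. We find a minimal separator $K\subseteq S$ of $H$ that contains $u$. Since $N(x)\not\subseteq S$, Lemma 4(ii) shows that $K$ is not a clique, and we continue with $(G_K,x)$ as in Case 1. Each of these steps deletes a vertex or adds an edge. ∎

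### 5.1 The algorithm

Let $k\ge1$, and let $\varphi$ be any real function on the subsets of $V$. Let $\mathrm{OPT}(I)$ be a subroutine that, for an interval graph $I$ on $V$, returns a set $X$ maximizing $\varphi(X)$ subject to $\pi_I(X)\le k$. The algorithm solves the problem on an arbitrary triangulation. If the answer is infeasible, it uses the obstruction to saturate a safe separator, and tries again.

**Algorithm 1.** Reduction from AT-free graphs to interval graphs

*Input:* An AT-free graph $G=(V,E)$ and an integer $k\ge 1$.

*Output:* A set $X$ maximizing $\varphi(X)$ subject to $\pi_G(X)\le k$, with covering paths.

1. Put $G'\leftarrow G$.
2. Put $I\leftarrow G'$. While $I$ has a minimal separator that is not a clique, saturate one.
3. Put $X\leftarrow\mathrm{OPT}(I)$.
4. If $\pi_{G'}(X)\le k$, return $X$ and a minimum family of disjoint paths of $G$ that covers $X$.
5. Compute a set $S$ that is optimal for $X$ in $G'$.
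6. In $G'$, saturate a border of $S$ that is not a clique, and go to line 2.

**Theorem 3.** On an AT-free graph with $n$ vertices, Algorithm 1 is correct. It calls $\mathrm{OPT}$ at most $\binom n2+1$ times, and otherwise runs in time polynomial in $n$.

**Proof.** We show by induction on the number of iterations that $G'$ is AT-free and $\pi_{G'}=\pi_G$. By Lemmas 1 and 2(a), line 2 produces an interval graph.

Suppose that line 5 is reached. By Theorem 1, $c_{G'}(S,X)-|S|=\pi_{G'}(X)>k$. If all borders of $S$ were cliques, Lemma 10 would give $c_I(S,X)-|S|>k$, contradicting $\pi_I(X)\le k$. So line 6 can be carried out. The border chosen there is safe by Lemmas 6 and 9, and Lemma 8 maintains the invariant.

Each execution of line 6 adds an edge to $G'$, which bounds the number of calls. The set $X$ returned satisfies $\pi_G(X)=\pi_{G'}(X)\le k$. Every set that is feasible in $G$ is feasible in its supergraph $I$. Hence $X$ maximizes $\varphi$ in $G$.

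Lines 4 and 5 take polynomial time by Lemma 11, and a set $S$ has at most $n^2$ borders. For line 2, take a chordless cycle of length at least four, and an inclusion-minimal set separating two nonconsecutive vertices of it. This set contains an inner vertex of each of the two arcs, so it is not a clique. ∎

**Corollary 2.** Given an AT-free graph with positive rational vertex weights and an integer $k$, a family of at most $k$ disjoint paths of maximum total weight can be computed in polynomial time.

**Proof.** We may assume that $k\le n$. To implement $\mathrm{OPT}(I)$, add $k-1$ universal vertices of weight 1 to $I$. The result is an interval graph. Every heaviest path in it contains all the new vertices, and deleting them gives a heaviest family of at most $k$ paths of $I$.

For unit weights, such a path is computed by the algorithm of [11] or [15]. The algorithm of [15] also applies with positive weights in place of vertex counts. Indeed, a heaviest path is maximal, Theorem 2 of [15] puts every maximal path into the normal form that the algorithm searches, and its recurrences only add up the sizes of subpaths. Now apply Theorem 3. ∎

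## 6 Conclusion and further research

We have shown that, as far as covering by disjoint paths is concerned, every AT-free graph is indistinguishable from one of its interval supergraphs. This gives a precise meaning to the interval structure suggested in [15], and shows that it extends beyond cocomparability graphs. Several questions remain.

- Can the graph $I$ of Theorem 2 itself be computed in polynomial time? Algorithm 1 finds only an interval supergraph that has the same optimum for the given objective. On cocomparability graphs, can $I$ be obtained from a few LDFS sweeps?
- Can $I$ be chosen so that the vertex set of every cycle of $I$ is contained in a cycle of $G$?
- Can the linear program in Lemma 11 be replaced by a fast combinatorial algorithm?

## References

[1] S. R. Arikati and C. Pandu Rangan. Linear algorithm for optimal path cover problem on interval graphs. *Inform. Process. Lett.* 35 (1990), 149–153.

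[2] P. N. Balister, E. Győri, J. Lehel and R. H. Schelp. Longest paths in circular arc graphs. *Combin. Probab. Comput.* 13 (2004), 311–317.

[3] V. Chvátal. Edmonds polytopes and weakly Hamiltonian graphs. *Math. Programming* 5 (1973), 29–40.

[4] D. G. Corneil, B. Dalton and M. Habib. LDFS-based certifying algorithm for the minimum path cover problem on cocomparability graphs. *SIAM J. Comput.* 42 (2013), 792–807.

[5] D. G. Corneil, S. Olariu and L. Stewart. Linear time algorithms for dominating pairs in asteroidal triple-free graphs. *SIAM J. Comput.* 28 (1999), 1284–1297.

[6] A. Ćustić and S. Lendl. The Steiner cycle and path cover problem on interval graphs. *J. Comb. Optim.* 43 (2022).

[7] P. Damaschke, J. S. Deogun, D. Kratsch and G. Steiner. Finding Hamiltonian paths in cocomparability graphs using the bump number algorithm. *Order* 8 (1992), 383–391.

[8] J. S. Deogun, D. Kratsch and G. Steiner. 1-tough cocomparability graphs are hamiltonian. *Discrete Math.* 170 (1997), 99–106.

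[9] G. A. Dirac. On rigid circuit graphs. *Abh. Math. Sem. Univ. Hamburg* 25 (1961), 71–76.

[10] J. Dusart, M. Habib and D. G. Corneil. Maximal cliques structure for cocomparability graphs and applications. arXiv:1611.02002.

[11] K. Ioannidou, G. B. Mertzios and S. D. Nikolopoulos. The longest path problem has a polynomial solution on interval graphs. *Algorithmica* 61 (2011), 320–341.

[12] K. Ioannidou and S. D. Nikolopoulos. The longest path problem is polynomial on cocomparability graphs. *Algorithmica* 65 (2013), 177–205.

[13] H. A. Jung. On a class of posets and the corresponding comparability graphs. *J. Combin. Theory Ser. B* 24 (1978), 125–133.

[14] C. G. Lekkerkerker and J. Ch. Boland. Representation of a finite graph by a set of intervals on the real line. *Fund. Math.* 51 (1962), 45–64.

[15] G. B. Mertzios and D. G. Corneil. A simple polynomial algorithm for the longest path problem on cocomparability graphs. *SIAM J. Discrete Math.* 26 (2012), 940–963. Numbering as in arXiv:1004.4560.

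[16] G. B. Mertzios, A. Nichterlein and R. Niedermeier. A linear-time algorithm for maximum-cardinality matching on cocomparability graphs. *SIAM J. Discrete Math.* 32 (2018), 2820–2835.

[17] R. H. Möhring. Triangulating graphs without asteroidal triples. *Discrete Appl. Math.* 64 (1996), 281–287.

[18] Z. Ryjáček. On a closure concept in claw-free graphs. *J. Combin. Theory Ser. B* 70 (1997), 217–224.
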